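\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title[Collapsing Random Clique Complexes]{Collapsing Random Clique Complexes One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Malen's theorem that the random clique complex $X(n,p)$ is $(k+1)$-collapsible with high probability when $p\le n^{-1/(k+1)-\epsilon}$. The proof consists of one induction on the number of vertices and one union bound. It uses a sparsity condition on rooted graphs which is inherited by the link of a suitably chosen vertex, and it needs no decomposition of the complex into strongly connected pieces.
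\end{abstract}

\maketitle

\section{Introduction}

A graph is a forest exactly when all of its edges can be removed by repeatedly deleting leaves. In higher dimensions the role of leaf deletion is played by elementary collapses, and a complex is called \emph{$d$-collapsible} if such moves can reduce it to dimension at most $d-1$. For random $d$-complexes with a complete $(d-1)$-skeleton, the threshold for this property was found in \cite{ALLM} and \cite{AL}.

This note concerns the random clique complex $X(n,p)$, whose faces are the cliques of the Erd\H{o}s--R\'enyi graph $G(n,p)$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. Kahle \cite{Kahle09} showed that for $p=n^{-\alpha}$ with $\alpha>1/(k+1)$, the homology of $X(n,p)$ vanishes above degree $k$ with high probability. Costa, Farber and Horak \cite{CFH} strengthened this to collapsibility for $k=1$, and Malen \cite[Theorem 1.1]{Malen} did so for every $k$. We give a new proof of Malen's result.

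\begin{thm}[Malen]\label{thm:main}
Let the integer $k\ge0$ and the real number $\epsilon>0$ be fixed. If
$$p\le n^{-1/(k+1)-\epsilon},$$
then $X(n,p)$ is $(k+1)$-collapsible with high probability.
\end{thm}

The proof in \cite{Malen} splits the complex into maximal strongly connected, pure $(k+1)$-dimensional subcomplexes and passes to their flag closures. It studies the intersections of these closures to show that they can be collapsed independently, and collapses them by a double induction. It then uses a lemma of Kahle \cite[Lemma 5.1]{Kahle09} to bound the size of the pieces, and a further union bound to find vertices of small degree in them. Newman \cite{Newman} extended the theorem to $p=o(n^{-1/(k+1)})$ for $k\ge1$ by a longer argument built on the same decomposition. Strongly connected components are also the basis of Kogan's work on multiparameter models \cite{Kogan}.

We do not decompose the complex, so there are no pieces to close up, bound or reassemble. Instead we delete vertices from the whole complex, one at a time. Their links may be very large. However, if the small subgraphs of a graph have edge density bounded below $d$, then some vertex has a link whose small subgraphs have density bounded below $d-1$, apart from at most $2d-1$ exceptional vertices. Allowing exceptional vertices in the hypothesis turns this observation into an induction.

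Several ingredients are borrowed. Lifting collapses from a link, as in Lemma \ref{lem:link}(b), is standard. It is used in \cite{Malen} and \cite{Newman}, and Tancer \cite[Proposition 1.2]{Tancer} proves the analogue for Wegner's notion of collapsibility. Case 1 of our induction is the argument for small clique complexes in \cite[Lemma 5.3]{Kahle09} and \cite{Malen}. Rooted graphs, and the device of enlarging a set until all of its small extensions are sparse, come from the work of Shelah and Spencer on zero-one laws \cite{SS}. What is new here is the inductive statement, Theorem \ref{thm:sparse}, and the choice of vertex in Case 2. The proof relies on no outside result.

\section{Background and Definitions}

Graphs and complexes are finite, and the empty set counts as a face. For a graph $G$, we write $G[W]$ for the subgraph induced on $W$, $N(v)$ for the set of neighbors of $v$, and $X(G)$ for the clique complex. For a vertex $v$ of a complex $\Delta$, the \emph{deletion} $\Delta-v$ consists of the faces avoiding $v$, and the \emph{link} is
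$$\lk_\Delta(v)=\{\sigma\in\Delta-v:\sigma\cup\{v\}\in\Delta\}.$$
In a clique complex, $X(G)-v=X(G-v)$ and $\lk_{X(G)}(v)=X(G[N(v)])$.

If $\tau$ is the only face properly containing a face $\sigma$, then the removal of the pair $(\sigma,\tau)$ is an \emph{elementary collapse}. For $d\ge0$, we say that $\Delta$ is \emph{$d$-collapsible} if some sequence of elementary collapses $(\sigma,\tau)$, each with $|\sigma|\ge d$, removes every face with more than $d$ vertices. The requirement $|\sigma|\ge d$ can only strengthen the conclusion of Theorem \ref{thm:main}. The empty face can be removed only when $d=0$, a case which serves to start the induction.

A \emph{rooted graph} $(G,R)$ is a graph $G$ with a set $R\subseteq V(G)$ of \emph{roots}, possibly empty. For $T\subseteq V(G)\setminus R$, let $e_R(T)$ be the number of edges of $G[R\cup T]$ with at least one end in $T$. Throughout, $m\ge2$ is a fixed integer, to be chosen in Lemma \ref{lem:prob}, and
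$$\lambda=1-1/m.$$

\begin{define}
For an integer $d\ge0$, a rooted graph $(G,R)$ is \emph{$d$-sparse} if $|R|\le 2d+1$ and
$$e_R(T)<\lambda d\,|T|\qquad\text{for all }T\subseteq V(G)\setminus R\text{ with }1\le|T|\le md^2+1.$$
\end{define}

No condition is placed on the edges between roots. If $(G,R)$ is $d$-sparse, then so is $(G-v,R\setminus\{v\})$ for every vertex $v$.

\section{Proof of Theorem \ref{thm:main}}

We first prove a deterministic criterion, and then check in Lemma \ref{lem:prob} that the random graph satisfies it with no roots at all.

\begin{thm}\label{thm:sparse}
If $(G,R)$ is $d$-sparse, then $X(G)$ is $d$-collapsible.
\end{thm}

All of the topology is contained in the following lemma.

\begin{lem}\label{lem:link}
\textup{(a)} The clique complex of a complete graph is $d$-collapsible for every $d\ge0$.

\textup{(b)} Let $d\ge1$ and let $v$ be a vertex of $\Delta$. If $\lk_\Delta(v)$ is $(d-1)$-collapsible and $\Delta-v$ is $d$-collapsible, then $\Delta$ is $d$-collapsible.
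\end{lem}

\begin{proof}
(a) If there are no vertices, there is nothing to remove. Otherwise fix a vertex $x$, and remove the pairs $(\sigma,\sigma\cup\{x\})$ with $x\notin\sigma$ and $|\sigma|\ge d$ in order of decreasing size.

(b) The faces containing $\sigma\cup\{v\}$ correspond to the faces of the link containing $\sigma$. So each collapse $(\sigma,\tau)$ in the sequence for the link lifts to a collapse $(\sigma\cup\{v\},\tau\cup\{v\})$ in $\Delta$. The lifted collapses leave $\Delta-v$ intact, and afterwards every face containing $v$ has at most $d$ vertices. Such a face cannot properly contain a face with $d$ or more vertices, so the sequence for $\Delta-v$ can now be carried out unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
We use induction on $|V(G)|$, for all $d$ at once. If $G$ is complete, Lemma \ref{lem:link}(a) applies. This covers $d=0$, since a $0$-sparse graph has at most one root and no other vertex. So assume that $d\ge1$ and that $G$ is not complete.

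It suffices to find a vertex $v$ and a set $R'\subseteq N(v)$ such that $(G[N(v)],R')$ is $(d-1)$-sparse. Indeed, by induction the link of $v$ is then $(d-1)$-collapsible and $X(G-v)$ is $d$-collapsible, so Lemma \ref{lem:link}(b) finishes the proof.

\medskip
{\bf Case 1: every vertex is a root.} Let $v$ be one of two nonadjacent vertices. As $G$ has at most $2d+1$ vertices, $|N(v)|\le2d-1$, and we take $R'=N(v)$.

\medskip
{\bf Case 2: some vertex is not a root.} Put $\mu=1+\lambda(d-1)=\lambda d+1/m$, and note that $\mu\le d$. Let $T\subseteq V(G)\setminus R$ be a largest set satisfying
\begin{equation}\label{eq:T}
1\le|T|\le md^2+1\qquad\text{and}\qquad e_R(T)\ge\mu(|T|-1).
\end{equation}
Such a set exists, because any single non-root vertex satisfies \eqref{eq:T}. Sparsity gives $\mu(|T|-1)<(\mu-1/m)|T|$, and hence
$$|T|<m\mu\le md.$$
The degrees in $G[R\cup T]$ of the vertices of $T$ sum to at most $2e_R(T)<2d|T|$. So we can choose $v\in T$ for which
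$$R'=N(v)\cap(R\cup T)$$
has at most $2d-1$ elements.

Now let $U\subseteq N(v)\setminus R'$ with $1\le|U|\le m(d-1)^2+1$. Then $U$ is disjoint from $R\cup T$, and $|T\cup U|\le md+m(d-1)^2+1\le md^2+1$. The edges counted by $e_R(T)$, the edges from $v$ to $U$, and the edges counted by $e_{R'}(U)$ form three disjoint sets, so
$$e_R(T\cup U)\ \ge\ \mu(|T|-1)+|U|+e_{R'}(U).$$
If $e_{R'}(U)\ge\lambda(d-1)|U|$, the right side is at least $\mu(|T\cup U|-1)$. Then $T\cup U$ satisfies \eqref{eq:T}, contrary to the choice of $T$. Thus $e_{R'}(U)<\lambda(d-1)|U|$, and $(G[N(v)],R')$ is $(d-1)$-sparse.
\end{proof}

\begin{lem}\label{lem:prob}
Fix $d\ge1$ and $\epsilon>0$, and choose $m$ so large that $\lambda(1+d\epsilon)>1$. If $p\le n^{-1/d-\epsilon}$, then $(G(n,p),\emptyset)$ is $d$-sparse with high probability.
\end{lem}

\begin{proof}
Sparsity fails only if, for some $1\le t\le md^2+1$, there is a subgraph with $t$ vertices and at least $\lambda dt$ edges. There are at most $n^t$ choices for its vertices and at most $2^{t^2}$ for its edges, so the probability of failure is at most
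$$\sum_{t=1}^{md^2+1}2^{t^2}\bigl(np^{\lambda d}\bigr)^t.$$
The number of terms is fixed and $np^{\lambda d}\le n^{1-\lambda(1+d\epsilon)}\to0$, so the sum tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:prob} and Theorem \ref{thm:sparse} with $d=k+1$.
\end{proof}

\section{Vertex Orderings and Bouquets of Spheres}

The proof also shows how the collapses can be organized. With high probability, the vertices of $X(n,p)$ have an ordering $v_1,\ldots,v_n$ in which the link of each $v_i$, in the subcomplex induced on $v_i,\ldots,v_n$, is $k$-collapsible. Malen's deterministic criterion \cite[Theorem 3.1]{Malen}, which concerns degrees in strongly connected subcomplexes, is bypassed rather than reproved. We also do not recover Newman's wider range of $p$.

Malen's motivation was Kahle's conjecture that $X(n,n^{-\alpha})$ is, with high probability, homotopy equivalent to a bouquet of $k$-spheres when $k\ge3$ and $1/(k+1)<\alpha<1/k$. In this range the complex is simply connected with high probability \cite{Kahle09}, and Theorem \ref{thm:main} gives it the homotopy type of a complex of dimension at most $k$. As explained in \cite{Malen}, this reduces the conjecture to the vanishing of integral homology in degrees $2,\ldots,k-1$. The rational version of that statement is proved in \cite{Kahle14}. Our argument uses only upper bounds on edge density, and says nothing about these lower degrees.

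\end{document}
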